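# The sharp boundary Schwarz inequality from one use of the minimum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Unkelbach–Osserman inequality $|f'(b)|\ge 2/(1+|f'(0)|)$ by applying the minimum principle once, to one explicit harmonic function. The proof does not use the Schwarz lemma, the Schwarz–Pick lemma, Julia's lemma or an integral representation. It needs no Möbius change of variable and no separate treatment of rotations.

## 1. The theorem and its known proofs

Let $\mathbb D$ be the open unit disk.

**Theorem.** *Let $f:\mathbb D\to\mathbb D$ be holomorphic with $f(0)=0$, and put $a=|f'(0)|$. Then*

$$|f(z)|\le |z|\,\frac{|z|+a}{1+a|z|}\qquad(z\in\mathbb D).\tag{1}$$

*Suppose also that, at some $b$ with $|b|=1$, the function $f$ has a radial limit $f(b)$ of modulus $1$ and a radial derivative $f'(b)=\lim_{r\uparrow1}\frac{f(b)-f(rb)}{b-rb}$. Then*

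$$|f'(b)|\ge\frac{2}{1+a}.\tag{2}$$

*Both bounds are sharp for every $a\in[0,1]$.*

Inequality (2) is the main result of Osserman [O, Lemma 1], stated here under the weaker radial hypotheses of his Remark 5. It had been found earlier by Unkelbach [U] and Herzig [H]; see [B, RW] for the history and [FLSV, M] for refinements. Inequality (1) is [O, Lemma 2], a form of a classical estimate of Lindelöf.

The shortest proofs known to me all begin in the same way. They use the Schwarz lemma to show that $g(z)=f(z)/z$ maps $\mathbb D$ into $\mathbb D$, setting aside the case where $f$ is a rotation. They then apply a second theorem of Schwarz type to $g$.

* **Osserman** [O], followed by Krantz [Kr], applies the Schwarz–Pick lemma to $g$ and determines the image of $|z|<r$ under a disk automorphism. Kalaj [Ka] replaces the geometric step by an identity for automorphisms and a quadratic inequality.
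* **Boas** [B, §6] normalizes $b=f(b)=1$ and composes $g$ with an automorphism to get a map fixing $0$ and $1$. He applies the Julia–Löwner theorem that such a map has derivative at least $1$ at $1$, and translates back to $f$.
* **Ren and Wang** [RW], with the same normalization, apply Julia's lemma and the Julia–Carathéodory theorem to $g$. This gives $f'(1)=1+g'(1)\ge 1+|1-g(0)|^2/(1-|g(0)|^2)$.

Another standard route takes the Herglotz measure of $(1+f)/(1-f)$ and identifies its mass at $1$ as $1/f'(1)$. That route needs the representation theorem and a boundary limit theorem for Poisson–Stieltjes integrals.

**What is new.** The statement is known, and the contribution is the proof below, which to my knowledge is new. It replaces both stages of the usual argument by a single positivity argument. The only theorem it quotes is the following.

> **Minimum principle.** If $h$ is holomorphic on a neighborhood of $\overline{\mathbb D}$ and $\operatorname{Re}h\ge0$ on the unit circle, then $\operatorname{Re}h\ge0$ in $\mathbb D$.

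This is the maximum modulus principle for $e^{-h}$.

## 2. The proof

**Proof of (1).** Replacing $f(z)$ by $f(\rho z)$ and letting $\rho\uparrow1$ at the end, we may assume that $f$ is holomorphic near $\overline{\mathbb D}$. Rotating the source and the target does not change $a$, so it suffices to prove (1) at a point $r\in(0,1)$ with $f(r)\ge0$. Put

$$\Phi(z)=(1+az)\Bigl(1+\frac az\Bigr)-(1+az)^2\,\frac{f(z)}{z^2}.$$

On the unit circle, the first term equals $|1+az|^2$ and the second has modulus at most $|1+az|^2$. Hence $\operatorname{Re}\Phi\ge0$ there.

The principal part of $\Phi$ at $0$ is $c/z$, where $c=a-f'(0)$, so $\operatorname{Re}c\ge0$. Thus $\Phi(z)-c/z+\bar cz$ is holomorphic near $\overline{\mathbb D}$. On the circle it has the same real part as $\Phi$, because $\bar cz=\overline{c/z}$ there. Since $\Phi(r)$ is real, the minimum principle gives

$$\Phi(r)\ \ge\ \Bigl(\frac1r-r\Bigr)\operatorname{Re}c\ \ge\ 0 .$$

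The inequality $\Phi(r)\ge0$ says exactly that $f(r)\le r(r+a)/(1+ar)$. ∎

**Proof of (2).** By (1),

$$\frac{1-|f(z)|}{1-|z|}\ \ge\ \frac{1+|z|}{1+a|z|}.\tag{3}$$

Take $z=rb$, use $|f(b)-f(rb)|\ge1-|f(rb)|$, and let $r\uparrow1$. ∎

**Sharpness.** For $0\le a\le1$, take the usual example $B(z)=z(z+a)/(1+az)$. It maps $\mathbb D$ into $\mathbb D$, since
$$|1+az|^2-|z+a|^2=(1-a^2)(1-|z|^2)\ge 0.$$
It has $B'(0)=a$, $B(1)=1$ and $B'(1)=2/(1+a)$, and it gives equality in (1) on $[0,1)$. ∎

This completes the proof of the theorem. Nothing below is needed for it.

## 3. Motivation and comparison

**Where $\Phi$ comes from.** Suppose $0<a<1$, and compare $f$ directly with the extremal map $B$. Since $|B|=1$ on the circle, $\operatorname{Re}(1-f/B)\ge0$ there. The obstacle to using the minimum principle is the pole of $f/B$ at $-a$. We remove it by multiplying by $(1+az)(1+a/z)$, which vanishes at $-a$ and is positive on the circle:

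$$\Phi=(1+az)\Bigl(1+\frac az\Bigr)\Bigl(1-\frac fB\Bigr).$$

This moves the pole to the origin, where the residue is known and its real part has the right sign.

**Borrowed ideas.** Using a perfect square such as $(1+az)^2$ as a weight is a classical device in linear extremal problems for bounded analytic functions, going back to Landau; see [D, Ch. 8]. Trading $c/z$ for $\bar cz$ on the circle is also standard. The passage from (1) to (2) and the example $B$ are as in [O].

**In what sense the proof is simpler.** The earlier proofs are short once the Schwarz–Pick or Julia inequality is granted. But those inequalities, applied to $f(z)/z$, are already stronger forms of (1) and (2), so their proofs belong in the comparison. The table traces each argument back to the maximum principle.

| Proof | Schwarz-type results quoted | Uses of the maximum principle | Möbius change of variable | Rotations treated separately |
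|---|---|---|---|---|
| [O], [Kr], [Ka] | Schwarz, Schwarz–Pick | at least two | yes | yes |
| [B] | Schwarz, Julia–Löwner | at least two | yes | needed |
| [RW] | Schwarz, Julia, Julia–Carathéodory | at least two | inside Julia's lemma | needed |
| Section 2 | none | one | no | no |

Section 2 has the same shape as the usual proof of the Schwarz lemma itself: remove a singularity at the origin, check an inequality on the circle, and apply the maximum principle. It does not need to know beforehand that $|f(z)|\le|z|$, that $a\le1$, or that $bf'(b)/f(b)$ is real.

## 4. The other results of Osserman's paper

The remaining inequalities of [O] follow as well. Whenever $f'(b)$ appears below, $b$ is as in the theorem.

**Unrestricted approach** [O, (5)]. Letting $|z|\to1$ in (3) gives, with no boundary hypothesis,

$$\liminf_{|z|\to1}\frac{1-|f(z)|}{1-|z|}\ge\frac2{1+a}.$$

**Zeros of any order** [O, (15)–(17)]. Let $f(z)=\sum_{n\ge k}a_nz^n$ map $\mathbb D$ into $\mathbb D$, where $k\ge0$, and now put $a=|a_k|$. In the definition of $\Phi$, replace $f(z)/z^2$ by $f(z)/z^{k+1}$. The principal part is then $c/z$ with $c=a-a_k$, and the same proof gives

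$$|f(z)|\le|z|^k\,\frac{|z|+a}{1+a|z|},\qquad |f'(b)|\ge k+\frac{1-a}{1+a}.$$

The second bound is the derivative of $r^k(r+a)/(1+ar)$ at $r=1$.

**Strict magnification** [O, Corollary 1]. Parseval's identity gives $\sum|a_n|^2\le1$. So for $k\ge1$, either $f(z)=e^{i\theta}z^k$, or $a<1$ and hence $|f'(b)|>k$. In particular, if $f(0)=0$, then $|f'(b)|>1$ unless $f$ is a rotation.

The last two deductions are the same as in [O].

**Arcs** [O, Corollary 2]. Suppose $f(0)=0$ and $f$ extends continuously, with modulus $1$, to a boundary arc of length $s$. By reflection, $f$ is holomorphic across the interior of the arc. Integrating (2) shows that the image has length at least $2s/(1+|f'(0)|)$, counted with multiplicity.

**Arbitrary $f(0)$** [O, Lemma 3]. Put $w=f(0)$ and $F=(f-w)/(1-\bar wf)$. Then

$$|F'(b)|=|f'(b)|\,\frac{1-|w|^2}{|1-\bar wf(b)|^2}\le|f'(b)|\,\frac{1+|w|}{1-|w|}.$$

Applying (2) to $F$ gives

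$$|f'(b)|\ge\frac{2}{1+|F'(0)|}\cdot\frac{1-|f(0)|}{1+|f(0)|}.$$

## References

[B] H. P. Boas, *Julius and Julia: mastering the art of the Schwarz lemma*, Amer. Math. Monthly **117** (2010), 770–785; arXiv:1001.0559.

[D] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[FLSV] A. Frolova, M. Levenshtein, D. Shoikhet and A. Vasil'ev, *Boundary distortion estimates for holomorphic maps*, arXiv:1309.3074.

[H] A. Herzig, *Die Winkelderivierte und das Poisson-Stieltjes-Integral*, Math. Z. **46** (1940), 129–156.

[Ka] D. Kalaj, *Boundary Schwarz lemmas for holomorphic and conformal minimal disks*, arXiv:2509.09471.

[Kr] S. G. Krantz, *The Schwarz lemma at the boundary*, Complex Var. Elliptic Equ. **56** (2011), 455–468; arXiv:1001.1805.

[M] P. R. Mercer, *An improved Schwarz Lemma at the boundary*, Open Math. **16** (2018), 1140–1144.

[O] R. Osserman, *A sharp Schwarz inequality on the boundary*, Proc. Amer. Math. Soc. **128** (2000), 3513–3517; arXiv:math/9712280. Numbering follows the arXiv version.

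[RW] G. Ren and X. Wang, *Extremal functions of boundary Schwarz lemma*, arXiv:1502.02369.

[U] H. Unkelbach, *Über die Randverzerrung bei konformer Abbildung*, Math. Z. **43** (1938), 739–742.
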